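\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumpt}{Assumption}
\newtheorem*{rem}{Remark}

\newcommand{\BE}{{\mathbb E}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\um}{\underline{\mu}}

\begin{document}

\title{Tightness of invariant distributions\\ of a large-scale flexible service system,\\ up to the stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a service system with $r$ servers, in which several customer classes are connected to several server pools by an arbitrary tree of activities. The system is operated under the non-preemptive Leaf Activity Priority (LAP) policy. For a fixed load $\rho<1$, Stolyar proved diffusion-scale tightness of the invariant distributions. We prove bounds that are uniform over all loads $\rho\le 1-C/r$. The occupancies are sub-Gaussian on the scale $\sqrt r$. All queues but one have exponential tails without any scaling, and the remaining queue has an exponential tail on the scale $1/(1-\rho)$. In the subcritical and Halfin--Whitt regimes, when all activities are used in equilibrium, the limit interchange holds at the optimal Wasserstein rate $r^{-1/2}$. Closer to critical load we find the asymptotically exact stability threshold, and prove an exponential limit law above it.
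\end{abstract}

\section{Introduction}

In a flexible service system, customers of several classes are served by several pools of servers, at rates that depend on both the class and the pool. Call centers and server farms are the standard examples. We consider such a system with a large total number $r$ of servers, in which the allowed class--pool pairs (activities) form a tree. A policy is called \emph{blind} if it uses neither the arrival rates nor the service rates. One would like a blind policy to hold the steady state within $O(\sqrt r)$ of an equilibrium point. This is not automatic: it fails for a natural load balancing rule \cite{SY10}.

The \emph{Leaf Activity Priority} (LAP) policy of Stolyar and Yudovina \cite{SY2012} is a blind, non-preemptive, static priority rule. For a fixed load $\rho<1$, they proved tightness of its invariant distributions on the scale $r^{1/2+\epsilon}$. Stolyar \cite{St} improved this to the diffusion scale $r^{1/2}$ and obtained the limit interchange. He also showed that the queues, and the numbers of idle servers in all pools but one, are $o(r^\nu)$ for every $\nu>0$. He conjectured that these quantities are tight without scaling, and asked about the Halfin--Whitt regime, where $1-\rho$ is of order $r^{-1/2}$.

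\subsection{Main results and contributions}

We prove the conjecture, settle the Halfin--Whitt case for every tree, and continue to the load at which the system loses stability.
\begin{itemize}
\item Theorem~\ref{th-main} gives tail bounds with constants that depend on neither $r$ nor the load. Its bounds on occupancies and queues do not need the assumption, made in \cite{SY2012,St}, that every activity is used in equilibrium.
\item Theorem~\ref{th-rate} gives the limit interchange at the optimal rate $r^{-1/2}$, uniformly from subcritical load to the Halfin--Whitt regime.
\item Theorem~\ref{th-critical} treats $1-\rho=o(r^{-1/2})$. LAP wastes a bounded amount $w$ of capacity, which we identify. For large $r$ the system is stable if its spare capacity stays above $w$, and unstable if it stays below.
\item Theorem~\ref{th-degenerate} identifies the subcritical limit when some activities are unused in equilibrium.
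\end{itemize}

The proof of Theorem~\ref{th-main} uses no result of \cite{SY2012,St}, and no limiting trajectories. We write the driving noise as a bounded function plus a function of small variation, and show that LAP passes this structure from each customer class to the next.

\subsection{Brief literature review}

For the Halfin--Whitt regime, the closest results known to us are the following. Gamarnik and Stolyar \cite{GS} treat a single pool. Stolyar \cite{StN} proves tightness and limit interchange for the N-system and related systems, under \emph{preemptive} priorities. Hmedi, Arapostathis and Pang \cite{HAP1} prove tightness, uniformly over a class of preemptive policies, for networks with one non-leaf pool or with class-dependent service rates. In \cite{HAP2} they show that every tree with positive safety staffing admits a policy with tight invariant distributions and exponential tails. Their policies are preemptive and are built from the fluid allocation, so they are not blind. None of these results covers LAP. They also do not give $O(1)$ bounds on queues, a rate of convergence, or the behavior beyond the Halfin--Whitt regime.

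Several of our tools come from earlier work. Induction along the priority order is the organizing idea of \cite{SY2012,St}. Bounding a queue by a supremum over the past goes back to Loynes \cite{Loynes}. Our decomposition of the noise is a simple form of the truncated variation studied in \cite{Loch,BL}. The triangular form of the limiting drift appears in \cite{SY2012,AP}, and the ergodicity of diffusions of this type is studied in \cite{HAP2}. Theorem~\ref{th-rate} uses the generator comparison (Stein's method) of Gurvich \cite{Gur} and Braverman and Dai \cite{BD}. Theorem~\ref{th-critical} uses exponential test functions, as in the transform method \cite{HM}. Tezcan \cite{Tez} used induced Markov chains to find the stability region of N-systems of fixed size under static priorities. The chain that defines $w$ is a version of the tree priority policy in dynamic matching; see \cite{KQYY}.

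\subsection{Layout of the rest of the paper}

Section~\ref{sec-model} describes the model and Section~\ref{sec-results} states the results. The four theorems are proved in Sections~\ref{sec-p1}--\ref{sec-p4}. Section~\ref{sec-disc} discusses the method and what is left open.

\section{Model}\label{sec-model}

\subsection{The model; Static Planning Problem}

The classes $i=1,\dots,I$ and the pools $j=1,\dots,J$ are the vertices of a tree with edge set $\CE$. Let $\CS(i)=\{j:(ij)\in\CE\}$. Sums over pairs run over $\CE$. Class $i$ customers arrive as a Poisson process of rate $\Lambda_i$ and do not abandon. Pool $j$ has $B_j$ servers, and $r=\sum_jB_j$. A class $i$ service in pool $j\in\CS(i)$ takes an exponential time of rate $\mu_{ij}>0$ and is never interrupted. All these primitives are independent. We fix the tree, the rates $\mu_{ij}$ and a number $\eta>0$, and let $(\Lambda_i)$ and $(B_j)$ vary.

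\begin{assumpt}[Complete resource pooling]\label{as-crp}
There are $\rho\le1$ and $\Psi^\circ_{ij}\ge\eta r$ such that
\[
\sum_j\mu_{ij}\Psi^\circ_{ij}=\Lambda_i\quad\forall i,\qquad \sum_i\Psi^\circ_{ij}=\rho B_j\quad\forall j .
\]
\end{assumpt}

These equations describe the solution of the static planning problem of \cite{SY2012,St}, and $\rho$ is the load. The systems considered there satisfy Assumption~\ref{as-crp}, with some $\eta$, for all large $r$.

Since $\CE$ is a tree, there are unique positive weights with $\nu_i\mu_{ij}=\alpha_j$ on $\CE$ and $\nu_I=1$. The \emph{spare capacity} is
\[
\Delta=\sum_j\alpha_jB_j-\sum_i\nu_i\Lambda_i=(1-\rho)\sum_j\alpha_jB_j .
\]
It is of order $(1-\rho)r$.

\subsection{Leaf activity priority (LAP) policy}

The edges are totally ordered, and $(ij)<(i'j')$ means that $(ij)$ has the higher priority. The last edge is $(IJ)$, and we root the tree at pool $J$. We require two properties:
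\begin{itemize}
\item $i<i'$ implies $(ij)<(i'j')$;
\item the edge from a vertex to its parent comes after all other edges at that vertex.
\end{itemize}
Every order produced by the procedure of \cite{SY2012,St} has these properties, because that procedure deletes one leaf at a time, class by class. We write $p(i)$ for the parent pool of class $i$. A pool $j<J$ gives its lowest priority to its parent class. The classes descending from class $i$ have indices smaller than $i$.

Under LAP, an arriving customer takes an idle server along the highest-priority edge that offers one, and waits if there is none. A server that becomes free takes a waiting customer along the highest-priority edge that offers one, and idles if there is none.

Let $\Psi_{ij}$ be the number of class $i$ customers in service in pool $j$, and $Q_i$ the number waiting. Put $X_i=Q_i+\sum_j\Psi_{ij}$, and let $Z_j=B_j-\sum_i\Psi_{ij}\ge0$ be the number of idle servers in pool $j$. Then $Q_iZ_j=0$ on $\CE$, and $(\Psi,Q)$ is a Markov chain.

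Departures lead from any state to the empty state. Conversely, every state with $Q=0$ can be reached from the empty state: for $i=1,\dots,I$ in turn, let class $i$ arrivals fill all servers available to them, and then let the surplus depart. We restrict the chain to the communicating class of the empty state, and call the system \emph{stable} if the chain is positive recurrent.

\subsection{LAP equilibrium point}

In priority order, define
\begin{equation}\label{eq-equil}
R^*_{ij}=B_j-\sum_{i'<i}\Psi^*_{i'j},\qquad
\ell_{ij}=\Lambda_i-\sum_{j':(ij')<(ij)}\mu_{ij'}\Psi^*_{ij'},\qquad
\Psi^*_{ij}=\min\{R^*_{ij},\ \ell_{ij}/\mu_{ij}\}.
\end{equation}
Thus $R^*_{ij}$ is the room left for class $i$ in pool $j$, and $\ell_{ij}$ is the flow offered to the activity $(ij)$. Let $Z^*_J=B_J-\sum_i\Psi^*_{iJ}$. The next condition is implied by Assumption~3 of \cite{St}, for small enough $\eta$ and large $r$. We impose it only where we say so.

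\begin{assumpt}[All activities are used]\label{as-used}
$\Psi^*_{ij}\ge\eta r/2$ for all $(ij)\in\CE$.
\end{assumpt}

By Lemma~\ref{lem-equil} below, it holds automatically when $\rho$ is close to $1$.

\subsection{Basic notation}

The letters $c,C,K,r_0$, with or without indices, denote positive constants that depend only on the tree, the priorities, $(\mu_{ij})$ and $\eta$. The values of $c$ and $C$ may change from line to line. We put $\um=\min\mu_{ij}$ and $\bar\mu=\max\mu_{ij}$. For a function of time, $U(s,u)=U(u)-U(s)$. A variable without a time argument is taken in steady state. The diffusion-scaled variables are
\[
\hat\Psi=(\Psi-\Psi^*)/\sqrt r,\qquad \hat Q=Q/\sqrt r,\qquad \hat X_i=\hat Q_i+\sum_j\hat\Psi_{ij}.
\]
The Wasserstein distance between the laws of $\xi$ and $\xi'$ is $d_W(\xi,\xi')=\sup|\BE\varphi(\xi)-\BE\varphi(\xi')|$, over $1$-Lipschitz $\varphi$. Coordinate vectors are written $e_i$ and $e_{ij}$.

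\section{Main results}\label{sec-results}

Assumption~\ref{as-crp} is in force throughout.

\begin{thm}\label{th-main}
There are constants $c,C,C_0,r_0$ such that the following holds for $r\ge r_0$ and $x\ge0$.

(i) If the system is stable, then
\[
\BP\{|\hat\Psi|>x\}\le Ce^{-cx^2},\qquad \BP\{Q_i>x\}\le Ce^{-cx}\quad(i<I).
\]
Under Assumption~\ref{as-used}, also $\BP\{Z_j>x\}\le Ce^{-cx}$ for $j<J$.

(ii) If $\Delta\ge C_0$, then the system is stable and
\[
\BP\{Q_I>x\}\le C\exp\{-c(1-\rho)^2r-c(1-\rho)x\}.
\]
\end{thm}

For fixed $\rho<1$ this contains the tightness statement of \cite{St} and the conjecture made there. In the Halfin--Whitt regime it shows that $(\hat\Psi,\hat Q)$ is tight, with uniformly bounded exponential moments. The exponents in (ii) have the same order as for the $M/M/r$ queue.

To describe the diffusion approximation, let $L'$ be the linear map of \cite{SY2012,St}, defined by $\sum_j(L'x)_{ij}=x_i$ for all $i$ and $\sum_i(L'x)_{ij}=0$ for $j<J$. For $b\in(0,\infty]$ and $x\in\mathbb R^I$ put
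\[
q(x)=\Big(\sum_ix_i-b\Big)^+,\qquad \Phi(x)=L'x-q(x)e_{IJ},\qquad v_i(x)=-\sum_j\mu_{ij}\Phi_{ij}(x).
\]
With independent standard Brownian motions $\mathsf B_i$, consider
\begin{equation}\label{eq-sde}
d\breve X_i(t)=v_i(\breve X(t))\,dt+\sqrt{2\Lambda_i/r}\;d\mathsf B_i(t).
\end{equation}

\begin{thm}\label{th-rate}
Fix $b_0>0$, and allow the constants to depend on it. Suppose that Assumption~\ref{as-used} holds, $r\ge r_0$, and $b=\Delta/(\mu_{IJ}\sqrt r)\ge b_0$. Then \eqref{eq-sde} has a unique invariant distribution, and for $\breve X$ with this distribution
\begin{equation}\label{eq-rate}
d_W\Big((\hat\Psi,\hat Q),\ \big(\Phi(\breve X),\,q(\breve X)e_I\big)\Big)\le Cr^{-1/2}.
\end{equation}
If $\rho\le1-\eta$, the same holds with $b$ replaced by $\infty$. Along a sequence of such systems in which $r\to\infty$ and both $\Lambda/r$ and $b$ converge, $(\hat\Psi,\hat Q)$ converges in distribution to the corresponding vector for the limiting parameters.
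\end{thm}

For $b=\infty$, $L'\breve X(\cdot)$ is the Ornstein--Uhlenbeck process of \cite{St}.

\begin{rem}
The order in \eqref{eq-rate} cannot be improved. The variable $\hat X_1$ lives on a lattice of spacing $r^{-1/2}$. On the other hand $\breve X_1(\cdot)$ is a one-dimensional diffusion, with drift $-\mu_{1p(1)}x$ if $I>1$ and $-\mu_{1J}\min\{x,b\}$ if $I=1$. Its invariant density is unimodal and at most $C$, so its mean distance to the lattice is at least $cr^{-1/2}$.
\end{rem}

The last two theorems concern sequences of systems with
\begin{equation}\label{eq-seq}
r\to\infty,\qquad \Lambda_i/r\to\lambda_i,\qquad B_j/r\to\beta_j .
\end{equation}
By \eqref{eq-equil}, $\Psi^*/r$ then has a limit $\psi^*$.

Define the \emph{token chain} as follows. Tokens arrive in independent Poisson streams, at rate $\lambda_i$ at each class $i<I$ and at rate $\sum_i\mu_{ij}\psi^*_{ij}$ at each pool $j$. An arriving token inspects the neighboring vertices in the order of edge priority. It leaves together with the first waiting token it finds, and waits if it finds none. Class $I$ has an inexhaustible supply of waiting tokens. Other tokens can therefore wait only in the set $\CV$ of vertices that are neither class $I$ nor adjacent to it. The state $Y^\infty=(Y^\infty_v,\ v\in\CV)$ lists their numbers; no two adjacent vertices both hold tokens. In the service system, let $Y=(Y_v,\ v\in\CV)$ list the corresponding $Q_i$ and $Z_j$.

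\begin{thm}\label{th-critical}
Suppose that \eqref{eq-seq} holds and $\Delta=o(\sqrt r)$. The token chain has a unique invariant distribution. Under it, the number
\[
w=\sum_{\text{pools }j\in\CV}\alpha_j\,\BE Y^\infty_j
\]
is finite, and it is positive if and only if some pool cannot serve class $I$.

(i) If $\limsup\Delta<w$, the system is unstable for all large $r$.

(ii) If $\liminf\Delta>w$, the system is stable for all large $r$, and $Y$ converges in distribution to $Y^\infty$. Moreover, $(\Delta-w)Q_I/r$ converges in distribution to an exponential variable with mean $\sum_i\nu_i^2\lambda_i$.
\end{thm}

\begin{rem}
Take the N-system $(11)<(12)<(22)$ with all $\mu_{ij}=1$, $\beta=(1/3,2/3)$ and $\lambda=(2/3,1/3)$. The number of tokens at class 1 minus the number at pool 1 is a birth--death chain. Its invariant probabilities are $\frac14(2/3)^k$ at $k\ge0$ and $\frac14 2^{-k}$ at $-k\le 0$. Hence $w=1/2$: LAP needs half a spare server. In particular, a condition such as $\Delta\ge C_0$ cannot be dropped from Theorem~\ref{th-main}(ii).
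\end{rem}

Finally we drop Assumption~\ref{as-used}. Let $d_{ij}=\mu_{ij}R^*_{ij}-\ell_{ij}$, and suppose that $d_{ij}/\sqrt r\to\hat d_{ij}\in[-\infty,\infty]$ for every edge; this can always be arranged along a subsequence. With independent standard Brownian motions $\mathsf B_i,\mathsf B_{ij}$, solve in priority order the equations
\begin{equation}\label{eq-cascade}
\breve\Psi_{ij}(0,t)=\breve O^{\rm in}_{ij}(t)-\breve O^{\rm out}_{ij}(t)-\mu_{ij}\int_0^t\breve\Psi_{ij}-\sqrt{\mu_{ij}\psi^*_{ij}}\;\mathsf B_{ij}(t).
\end{equation}
Here $\breve O^{\rm in}_{ij}=\sqrt{\lambda_i}\,\mathsf B_i$ for the first edge of class $i$. For each later edge of that class, $\breve O^{\rm in}$ is the $\breve O^{\rm out}$ of the preceding one. The process $\breve O^{\rm out}_{ij}$ is determined as follows.
\begin{itemize}
\item If $\hat d_{ij}=+\infty$, then $\breve O^{\rm out}_{ij}=0$.
\item If $\hat d_{ij}=-\infty$, then $\sum_{i'\le i}\breve\Psi_{i'j}=0$.
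\item Otherwise $\sum_{i'\le i}\breve\Psi_{i'j}\le\hat d_{ij}^{\,+}/\mu_{ij}$, and $\breve O^{\rm out}_{ij}(t)+\hat d_{ij}^{\,-}t$ is continuous, nondecreasing, and increases only when equality holds.
\end{itemize}
Each step is a linear equation or a one-dimensional Skorokhod problem with linear drift, so it has a unique solution.

\begin{thm}\label{th-degenerate}
Suppose that \eqref{eq-seq} holds, $\limsup\rho<1$, and the limits $\hat d_{ij}$ exist. Then \eqref{eq-cascade} has a unique invariant distribution, and the law of $\hat\Psi$ converges to it.
\end{thm}

\section{Proof of Theorem~\ref{th-main}}\label{sec-p1}

We begin with the equilibrium point. Put $g_i=\sum_j\mu_{ij}R^*_{ij}-\Lambda_i$.

\begin{lem}\label{lem-equil}
For every class $i$, with $p=p(i)$,
\begin{equation}\label{eq-parent}
\mu_{ip}\Psi^*_{ip}=\ell_{ip}=\Big(\Lambda_i-\sum_{j\ne p}\mu_{ij}R^*_{ij}\Big)^+,
\qquad R^*_{ip}-\Psi^*_{ip}\ge(1-\rho)B_p .
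\end{equation}
In particular, $\sum_j\mu_{ij}\Psi^*_{ij}=\Lambda_i$ and $Z^*_J\ge c(1-\rho)r$. Also $g_i\ge cr$ for $i<I$, and $g_I\ge c(1-\rho)r$. Assumption~\ref{as-used} holds if $1-\rho\le c$. Under Assumption~\ref{as-used}, the pools $j<J$ are full in equilibrium and $Z^*_J=\Delta/\mu_{IJ}$.
\end{lem}

\begin{proof}
We show by induction on $i$ that $0\le\Psi^\circ_{ip}-\Psi^*_{ip}\le C(1-\rho)r$. For $j\in\CS(i)$,
\begin{equation}\label{eq-room}
R^*_{ij}=(1-\rho)B_j+\sum_{i'\ge i}\Psi^\circ_{i'j}+\sum_{i'<i}(\Psi^\circ_{i'j}-\Psi^*_{i'j}).
\end{equation}
The classes in the last sum are children of $j$, so that sum lies in $[0,C(1-\rho)r]$. If $j\ne p$, the middle sum is just $\Psi^\circ_{ij}$. The formula for $\ell_{ip}$ in \eqref{eq-parent} follows from \eqref{eq-equil}, and it now gives
\[
\Psi^\circ_{ip}-C(1-\rho)r\le\ell_{ip}/\mu_{ip}\le\Psi^\circ_{ip}\le R^*_{ip}-(1-\rho)B_p .
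\]
This proves \eqref{eq-parent} and completes the induction.

By \eqref{eq-room}, $g_i\ge\um\,[(1-\rho)B_p+\sum_{i'>i}\Psi^\circ_{i'p}]$. For $i<I$ the last sum is not empty: it contains the parent class of $p$, or class $I$ if $p=J$. This gives the bounds on $g_i$. If $\Psi^*_{ip}>0$, then $\Psi^*_{ij}=R^*_{ij}\ge\Psi^\circ_{ij}$ for every child $j$ of $i$, so these pools are full. The remaining claims follow, using $\Delta=\sum_j\alpha_j(B_j-\sum_i\Psi^*_{ij})$ and $\alpha_J=\mu_{IJ}$.
\end{proof}

In the rest of this section the system starts from $Q(0)=0$ and $\Psi_{ij}(0)=\lfloor\Psi^*_{ij}\rfloor$. We prove bounds that are uniform in time.

\subsection{The noise}

Let $A_i(t)$ and $D_{ij}(t)$ count arrivals and service completions. Let $M$ be the vector of the martingales $A_i(t)-\Lambda_it$ and $D_{ij}(t)-\mu_{ij}\int_0^t\Psi_{ij}$, and $(\CF_t)$ the natural filtration. The jumps of $M$ have norm one and total rate at most $2\bar\mu r$.

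For $h\ge1$, set $\tau_0=0$ and $\tau_{k+1}=\inf\{u>\tau_k:|M(\tau_k,u)|\ge h\}$. Let $N_h(u)$ be the number of $k\ge1$ with $\tau_k\le u$. Then
\begin{equation}\label{eq-noise}
|M(s,u)|\le2h+2hN_h(s,u),\qquad s\le u .
\end{equation}
With $\kappa_h=12\bar\mu r/h^2$, define
\[
\Gamma^s_h(u)=\sup_{s\le v\le u}[N_h(v,u)-\kappa_h(u-v)],\qquad
\Gamma_h(u)=1+\sup_{0\le v\le u}[N_h(v,u)-2\kappa_h(u-v)].
\]

\begin{lem}\label{lem-noise}
For all $h\ge1$ and $s\le u$, we have $\BE[e^{c\Gamma^s_h(u)}\mid\CF_s]\le C$ and $\BE e^{c\Gamma_h(u)}\le C$.
\end{lem}

\begin{proof}
Let $\delta=3/\kappa_h=h^2/(4\bar\mu r)$. Doob's inequality gives $\BP\{\tau_{k+1}-\tau_k\le\delta\mid\CF_{\tau_k}\}\le1/2$. Hence $\BE[e^{-(\tau_{k+1}-\tau_k)/\delta}\mid\CF_{\tau_k}]\le\theta:=(1+e^{-1})/2$. Starting from the first $\tau_k$ after $v$ and using Markov's inequality, we get
\[
\BP\{N_h(v,u)>x\mid\CF_s\}\le e^{(u-v)/\delta}\theta^{x-1},\qquad s\le v\le u,\quad x\ge0 .
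\]
A union bound over $v=\max\{s,u-n\delta\}$, $n\ge1$, yields
\[
\BP\{\Gamma^s_h(u)>x\mid\CF_s\}\le\sum_{n\ge1}e^n\theta^{x+3(n-1)-1}\le C\theta^x,
\]
because $e\theta^3<1$. Finally, $\Gamma_h\le1+\Gamma^0_h$.
\end{proof}

\subsection{Sample path bounds}

The following deterministic statement is the core of the paper.

\begin{prop}\label{prop-path}
There are constants $h_0\ge1$ and $C_1$ such that, for $h_0\le h\le\sqrt r$ and $0\le s\le t$,
\begin{align}
|\Psi(s)-\Psi^*|&\le Ch\Gamma_h(t)+C(r/h)(1+t-s),\label{eq-path1}\\
Q_i(s)&\le Ch\Gamma_h(t)+C(r/h)(t-s),\qquad i<I.\label{eq-path2}
\end{align}
The bound \eqref{eq-path2} also holds for $Q_I(s)$ if $(1-\rho)h\ge C_1$. Under Assumption~\ref{as-used} it also holds for $Z_j(s)$, $j<J$.
\end{prop}

Fix $t$, a sample path, and $h\in[1,\sqrt r]$. Put
\[
a=r/h,\qquad \omega(s)=h\Gamma_h(t)+a(t-s),
\]
and note that $h\le a$ and $h\le\omega$. We use three terms for c\`adl\`ag functions on $[0,t]$.
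\begin{itemize}
\item A nondecreasing $W$ is \emph{light} if $W(s,t)\le C\omega(s)$ for all $s$.
\item $U$ is \emph{regular} if $|U(s,u)|\le Ch+W(s,u)$ for all $s\le u$, with some light $W$.
\item $E$ is \emph{small} if $|E|\le C(\omega+a)$ and $\int_0^{\cdot}|E|$ is light.
\end{itemize}
The constants here must not depend on $t$, $h$, $r$ or the sample path. Regular functions and small functions are each closed under sums, and the integral of a small function is regular. By \eqref{eq-noise} and the definition of $\Gamma_h$, the components of $M$ are regular. A \emph{step function} will mean a right-continuous piecewise constant function with jumps bounded by $C$.

\begin{lem}\label{lem-comp}
Let $E$ be a step function and let $W$ be light, with $W(s,t)\le K\omega(s)$.

(i) Suppose that $E(0)\le C$, and that for some $\mu\in[\um,\bar\mu]$
\[
E(s,u)\le Ch+W(s,u)-\mu\int_s^uE\quad\text{whenever $E>0$ on $[s,u]$}.
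\]
Then $E^+$ is small.

(ii) Suppose that $E\ge0$, and that for some $g\ge0$
\[
E(s,u)\le Ch+W(s,u)-g(u-s)\quad\text{whenever $E>0$ on $[s,u]$}.
\]
If $E(s)-E(t)\le C\omega(s)$ for all $s$, then $E$ is regular. If $E(0)\le C$ and $g\ge Ka$, then $E\le C\omega$, and hence $E$ is regular.
\end{lem}

\begin{proof}
(i) Let $y(u)=\int_{(0,u]}e^{-\mu(u-v)}dW(v)\ge0$, so that $y(s,u)=W(s,u)-\mu\int_s^uy$. Given $u$, let $s=\sup\{v\le u:E(v)\le y(v)\}$, with $s=0$ if the set is empty. Since $y$ jumps only upwards, $E(s)\le y(s)+C$. If $s<u$, then $E>y$ on $(s,u]$, and so $E>0$ on $[s,u]$. Subtracting the relation for $y$ from that for $E$ gives $E(u)\le y(u)+Ch$.

It remains to see that $y+h$ is small. First,
\[
y(u)\le\sum_{n\ge0}e^{-\mu n}K\,[\omega(u)+a(n+1)]\le C(\omega(u)+a).
\]
If $t-s\le1$, this gives $\int_s^ty\le C\omega(s)$, because $a(t-s)\le\omega(s)$. If $t-s>1$, then $a\le\omega(s)$ and $\mu\int_s^ty\le y(s)+W(s,t)\le C\omega(s)$. Finally, $h(t-s)\le a(t-s)\le\omega(s)$.

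(ii) We have $E(s,u)\le Ch+W(s,u)$ for \emph{all} $s\le u$. Indeed, if $E$ vanishes somewhere in $[s,u]$, apply the hypothesis from the supremum of its zeros there. So $T=W-E$ stays within $Ch$ of its running maximum $\bar T$. Also
\[
\bar T(s,t)\le Ch+W(s,t)+E(s)-E(t)\le C\omega(s).
\]
Thus $\bar T$ is light, and $E=W-\bar T+O(h)$ is regular.

For the last claim, let $s$ be the supremum of the zeros of $E$ in $[0,u]$, or $0$ if there are none. Then $E(u)\le Ch+K\omega(s)-Ka(u-s)=Ch+K\omega(u)$.
\end{proof}

\begin{lem}\label{lem-refl}
Let $G\ge0$ be a step function with
\[
G(s,u)=U(s,u)+\int_s^u(d-\mu G)+O(s,u),
\]
where $U$ is regular, $\mu\in[\um,\bar\mu]$ and $d\in\mathbb R$. Suppose that $O$ is nondecreasing, and that $O(s,u)=0$ whenever $G>0$ on $[s,u]$. Suppose also that $|G(0)-d^+/\mu|\le C$. Then $G-d^+/\mu$ is small, and $G$ and $s\mapsto O(s)-d^-s$ are regular. The constants do not depend on $d$.
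\end{lem}

\begin{proof}
Let $H=G-d^+/\mu$, so that $d-\mu G=-d^--\mu H$. Where $H>0$ we have $G>0$, so Lemma~\ref{lem-comp}(i) applies to $H$. The inequality $H<0$ is possible only if $d^-=0$. In that case the same lemma applies to $-H$, since $O$ is nondecreasing. So $H$ is small.

Now $U'=U-\mu\int_0^\cdot H$ is regular, and
\[
G(s,u)=U'(s,u)-d^-(u-s)+O(s,u).
\]
We apply Lemma~\ref{lem-comp}(ii) to $G$ with $g=d^-$. If $d^-\ge Ka$, then $G(0)\le C$ and its second criterion holds. Otherwise $G(s)-G(t)\le|U'(s,t)|+Ka(t-s)\le C\omega(s)$, and its first criterion holds. So $G$ is regular, and by the last display so is $O(s)-d^-s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-path}]
We prove by induction on $i$ that
\begin{equation}\label{eq-ind}
Q_i\le C\omega,\qquad \Psi_{ij}\text{ is regular and }\Psi_{ij}-\Psi^*_{ij}\text{ is small for all }j\in\CS(i).
\end{equation}
This will be done for $i<I$, and for $i=I$ when $(1-\rho)h\ge C_1$. Each step uses only a condition of the form $h\ge$ constant, and $h_0$ is the largest of these finitely many constants.

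Assume \eqref{eq-ind} for the classes before $i$. We drop the index $i$, and write $p$ for the parent pool. For $j\in\CS(i)$ let
\[
R_j=B_j-\sum_{i'<i}\Psi_{i'j},\qquad G_j=R_j-\Psi_j\ge0 .
\]
By the induction hypothesis, $R_j$ is regular and $R_j-R^*_j$ is small. For $j\ne p$ we have $G_j=Z_j$, while $G_p=Z_p+\sum_{i'>i}\Psi_{i'p}$. Put
\[
G=\sum_{j\ne p}G_j,\qquad L=G_p,\qquad L^*=g/\mu_p\ge0,\qquad \xi=\Lambda-\sum_{j\ne p}\mu_jR^*_j=\mu_p(R^*_p-L^*).
\]
Below, $U$ denotes a regular function and $W$ a light one; both may change from line to line.

We use three relations. The first is the balance equation for $X=Q+\sum_j(R_j-G_j)$:
\begin{equation}\label{eq-bal}
(Q-G-L)(s,u)=U(s,u)+\int_s^u\Big[\sum_{j\ne p}\mu_jG_j+\mu_p(L-L^*)\Big].
\end{equation}
While $G>0$, the queue is empty and every arrival enters a child pool. The balance equation for $\sum_{j\ne p}\Psi_j$ therefore gives
\begin{equation}\label{eq-G}
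G(s,u)=U(s,u)-\int_s^u\Big[\xi+\sum_{j\ne p}\mu_jG_j\Big]\qquad\text{if $G>0$ on $[s,u]$}.
\end{equation}
While $Q>0$, we have $G=Z_p=0$, and no class $i'>i$ can begin service in pool $p$. So $L$ changes only through departures of these classes, and
\begin{equation}\label{eq-L}
L(s,u)\le U(s,u)-\um\int_s^uL\qquad\text{if $Q>0$ on $[s,u]$}.
\end{equation}
This is all that we need to know about the classes of lower priority.

\emph{Step 1: if $\xi\ge0$, then $G$ is small.} In this case the child pools are full in equilibrium, so $G(0)\le C$. Apply Lemma~\ref{lem-comp}(i) to \eqref{eq-G}. Under Assumption~\ref{as-used} we have $\xi\ge cr$ by \eqref{eq-parent}, and Lemma~\ref{lem-comp}(ii) gives $G\le C\omega$ for $h\ge h_0$. Every pool $j<J$ is a child of some class, so this will prove the claim about $Z_j$.

\emph{Step 2: $(L-L^*)^+$ is small.} If $\xi<0$, then $L-L^*\le R_p-R^*_p$, which is small. Let $\xi\ge0$, and put $E=G+L-L^*$. Then $E(0)\le C$ by \eqref{eq-parent}. By \eqref{eq-bal} and Step 1, for all $s\le u$,
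\begin{equation}\label{eq-EQ}
E(s,u)\le Q(s,u)+Ch+W(s,u)-\mu_p\int_s^uE .
\end{equation}
Suppose that $E>0$ on $[s,u]$. Let $v$ be the supremum of the zeros of $Q$ in $[s,u]$, with $v=s$ if there are none. On $[s,v]$ we use \eqref{eq-EQ}, in which $Q(s,v)\le1$. If $v<u$, then $Q>0$ and $E=L-L^*\le L$ on $[v,u]$, and there we use \eqref{eq-L}. Adding the two bounds gives
\[
E(s,u)\le Ch+W(s,u)-\um\int_s^uE .
\]
By Lemma~\ref{lem-comp}(i), $E^+$ is small, and $(L-L^*)^+\le E^+$.

\emph{Step 3: the queue.} If $Q>0$ on $[s,u]$, then \eqref{eq-bal} and \eqref{eq-L} give
\begin{align*}
Q(s,u)&\le U(s,u)+\int_s^u[(\mu_p-\um)L-\mu_pL^*]\\
&\le U(s,u)+\mu_p\int_s^u(L-L^*)^+-\um L^*(u-s).
\end{align*}
The last integral is light by Step 2. By Lemma~\ref{lem-comp}(ii), $Q\le C\omega$ and $Q$ is regular, provided that $\um L^*\ge Kr/h$. By Lemma~\ref{lem-equil}, this holds for $i<I$ if $h\ge h_0$. It holds for $i=I$ if $(1-\rho)h\ge C_1$, with a suitable $C_1$.

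\emph{Step 4: the occupancies.} Relabel the pools of $\CS(i)$ as $1,\dots,m$ in priority order, so that $p=m$. Let $O_k(s)$ count the class $i$ service starts, up to time $s$, in the pools after the $k$th. Then $O_0=A-Q$, so $O_0(s)-\ell_1s$ is regular by Step 3.

Suppose that $O_{k-1}(s)-\ell_ks$ is regular, where $k<m$. We have $\Psi_k(s,u)=(O_{k-1}-O_k-D_k)(s,u)$, and therefore
\begin{equation}\label{eq-over}
G_k(s,u)=U(s,u)+\int_s^u(d_k-\mu_kG_k)+O_k(s,u),\qquad d_k=\mu_kR^*_k-\ell_k .
\end{equation}
The process $O_k$ increases only when pool $k$ is full. This is clear for an arriving customer, and a customer can be taken from the queue only when all pools of $\CS(i)$ are full. By \eqref{eq-equil}, $d_k^+/\mu_k=R^*_k-\Psi^*_k$ and $d_k^-=\ell_{k+1}$. Lemma~\ref{lem-refl} now shows that $\Psi_k=R_k-G_k$ is regular, $\Psi_k-\Psi^*_k$ is small, and $O_k(s)-\ell_{k+1}s$ is regular.

For the parent pool, $\Psi_m(s,u)=U(s,u)+\int_s^u(\ell_m-\mu_m\Psi_m)$ and $\ell_m=\mu_m\Psi^*_m$. Lemma~\ref{lem-refl}, with $G=\Psi_m$ and $O=0$, completes the proof of \eqref{eq-ind}.

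\emph{Step 5: class $I$ when $(1-\rho)h<C_1$.} Only \eqref{eq-path1} remains to be shown. If $h_0$ is large, then Assumption~\ref{as-used} holds. So $\xi\ge0$ and $L^*=Z^*_J\le C(1-\rho)r\le Ca$. Steps 1 and 2 do not use Step 3, and they give $G+|L-L^*|\le C(\omega+a)$. Since
\[
\Psi_j-\Psi^*_j=R_j-R^*_j-G_j\quad(j\ne p),\qquad \Psi_p-\Psi^*_p=R_p-R^*_p-(L-L^*),
\]
the bound \eqref{eq-path1} follows.
\end{proof}

\subsection{Conclusion of the proof}

Let $r\ge h_0^2$. Proposition~\ref{prop-path} with $h=h_0$ and $s=t$, together with Lemma~\ref{lem-noise}, gives the bounds of part (i) for $Q_i(t)$ and $Z_j(t)$, uniformly in $t$. For $1\le x\le\sqrt r/h_0$, take $h=\sqrt r/x$ in \eqref{eq-path1}. We get
\[
\BP\{|\Psi(t)-\Psi^*|>Cx\sqrt r\}\le\BP\{\Gamma_h(t)>x^2\}\le Ce^{-cx^2}.
\]
For larger $x$ the event is empty if $C$ is large, since $|\Psi-\Psi^*|\le2r$. For $x<1$ the bound is trivial. Letting $t\to\infty$ proves part (i).

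For part (ii) it suffices to show that, for all integer $t$,
\begin{equation}\label{eq-QI}
\BP\{Q_I(t)>x\}\le Ce^{-c(1-\rho)x}.
\end{equation}
Indeed, the laws at integer times are then tight, so the irreducible chain is positive recurrent, and \eqref{eq-QI} holds in steady state. Also $Q_I>0$ forces $Z_J=0$, and hence $|\Psi-\Psi^*|\ge cZ^*_J$. Part (i) and Lemma~\ref{lem-equil} give $\BP\{Q_I>0\}\le Ce^{-c(1-\rho)^2r}$. The geometric mean of the two bounds is the assertion.

If $1-\rho\ge C_1/\sqrt r$, then \eqref{eq-QI} follows from Proposition~\ref{prop-path} with $h=\max\{h_0,C_1/(1-\rho)\}$. So let $1-\rho<C_1/\sqrt r$. For $r\ge r_0$, Assumption~\ref{as-used} then holds. The workload $V=\sum_i\nu_iX_i$ satisfies
\begin{equation}\label{eq-work}
V(s,u)=M^V(s,u)+\int_s^u\Big[\sum_j\alpha_jZ_j-\Delta\Big],
\end{equation}
where $M^V$ is a fixed linear function of $M$. Put
\begin{equation}\label{eq-F}
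V^*=\sum_{(ij)}\nu_i\Psi^*_{ij},\qquad F=|\Psi-\Psi^*|+\sum_{i<I}Q_i,\qquad\text{so that}\quad |V-V^*-Q_I|\le CF .
\end{equation}
After the last zero of $Q_I$ before $t$ we have $Z_J=0$. Hence $Q_I(t)\le1+CF(t)+T_1+T_2+T_3$, where, with suprema over $s\in[0,t]$,
\begin{gather*}
T_1=\sup_s\big[M^V(s,t)-\tfrac\Delta3(t-s)\big],\qquad
T_2=\sup_s\big[CF(s)-\tfrac\Delta3(t-s)\big],\\
T_3=\sup_s\Big[\int_s^t\sum_{j<J}\alpha_jZ_j-\tfrac\Delta3(t-s)\Big].
\end{gather*}
We show that each term has a tail as in \eqref{eq-QI}. Since $CF(t)\le T_2$, the term $CF(t)$ needs no separate argument.

\emph{The term $T_1$.} Use \eqref{eq-noise} with $h=K/(1-\rho)$. For $K$ large, $h\kappa_h$ is as small a multiple of $\Delta$ as we wish. So $T_1\le Ch\Gamma_h(t)$, and Lemma~\ref{lem-noise} applies.

\emph{The term $T_2$.} Proposition~\ref{prop-path} with $h=\sqrt r$ gives $F(s)\le C\sqrt r\,\Gamma_{\sqrt r}(t-n)$ for $s\in[t-n-1,t-n]$. Therefore
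\[
\BP\{T_2>x\}\le\sum_{n\ge0}Ce^{-c(x+n\Delta/3)/\sqrt r}\le C(1+\sqrt r/\Delta)\,e^{-cx/\sqrt r}.
\]
If $x\ge r/\Delta$, then $x/\sqrt r\ge\sqrt r/\Delta$, so half of the exponent absorbs the prefactor. What remains is at most $Ce^{-c(1-\rho)x}$, because $1-\rho<C_1/\sqrt r$. If $x<r/\Delta$, the bound \eqref{eq-QI} is trivial.

\emph{The term $T_3$.} Take $h=h_0$ and omit this subscript. Now $\kappa$ is of order $r$, so Proposition~\ref{prop-path} and $Z_j\le r$ give $Z_j\le C\min\{\Gamma,\kappa\}$ for $j<J$. By the definitions, for $u\ge n$,
\[
\Gamma(u)\le1+\Gamma^n(u)+\big(\Gamma(n)-\kappa(u-n)\big)^+ .
\]
This has two consequences:
\begin{gather*}
\int_n^{n+1}\min\{\Gamma,\kappa\}\le1+\int_n^{n+1}\Gamma^n+\min\{\Gamma(n),\kappa\},\\
\min\{\Gamma(n),\kappa\}=\Gamma(n)-(\Gamma(n)-\kappa)^+\le\Gamma(n)-\Gamma(n+1)+1+\Gamma^n(n+1).
\end{gather*}
Summing over $n$, we obtain for integer $1\le k\le t$
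\[
\int_{t-k}^t\min\{\Gamma,\kappa\}\le\Gamma(t-k)+\sum_{n=t-k}^{t-1}\zeta_n,\qquad
\zeta_n=2+\Gamma^n(n+1)+\int_n^{n+1}\Gamma^n .
\]
The variable $\zeta_n$ is $\CF_{n+1}$-measurable. Lemma~\ref{lem-noise}, with the Jensen and Cauchy--Schwarz inequalities, gives $\BE[e^{c\zeta_n}\mid\CF_n]\le C$. Hence
\[
\BP\{T_3>x\}\le\sum_{k\ge1}C^{k+1}e^{-c(x+(k-1)\Delta/3)}\le Ce^{-cx},
\]
provided that $\Delta\ge C_0$ with $C_0$ large. This proves \eqref{eq-QI} and the theorem. \qed

\section{Proof of Theorem~\ref{th-rate}}\label{sec-p2}

Let $\CA^r$ be the generator of the chain. Its rates are bounded for each $r$, so in steady state $\BE\CA^rf=0$ for bounded $f$. By truncation, the same holds for every $f$ that changes by a bounded amount in a transition.

Put $\epsilon=r^{-1/2}$ and $\Theta=\sum_{i<I}Q_i+\sum_{j<J}Z_j$. By Lemma~\ref{lem-equil},
\[
\sum_i\hat X_i-b=\epsilon\Big(\sum_iQ_i-\sum_jZ_j\Big).
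\]
Since $Q_IZ_J=0$, this gives $|\hat Q_I-q(\hat X)|\le\epsilon\Theta$. Moreover $\sum_j\hat\Psi_{ij}=\hat X_i-\hat Q_i$, and $\sum_i\hat\Psi_{ij}=-\epsilon Z_j$ for $j<J$. These equations determine $\hat\Psi$, and $L'e_I=e_{IJ}$. Hence
\begin{equation}\label{eq-ssc}
|\hat\Psi-\Phi(\hat X)|+|\hat Q-q(\hat X)e_I|\le C\epsilon\Theta .
\end{equation}
When $\rho\le1-\eta$ and $b$ is replaced by $\infty$, \eqref{eq-ssc} holds with $Q_I$ added to $\Theta$. In both cases Theorem~\ref{th-main} bounds each moment of $\Theta$, $\hat X$ and $\hat\Psi$ by a constant. The maps $\Phi$ and $q$ are Lipschitz, so it suffices to prove $d_W(\hat X,\breve X)\le C\epsilon$.

\subsection{The diffusion}

The generator of \eqref{eq-sde} is $\CA=\CD+v\cdot\nabla$, where $\CD=\sum_i(\Lambda_i/r)\partial_i^2$ and $c\le\Lambda_i/r\le C$. The drift is Lipschitz uniformly in $b$, and $v(0)=0$. Write
\[
x'=(x_1,\dots,x_{I-1}),\qquad y=\sum_ix_i,\qquad z=\sum_i\nu_ix_i=y+k\cdot x',\qquad \mu=\mu_{IJ},
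\]
where $k_i=\nu_i-1$. The number $(L'x)_{ij}$ is the sum of $x_{i'}$ over the classes below the edge $(ij)$, with a plus sign if $j=p(i)$ and a minus sign otherwise. So the drift of $x'$ is $-Ax'$, where $A$ is lower triangular with positive diagonal entries $\mu_{ip(i)}$. The drift of $z$ is
\[
-\sum_j\alpha_j\sum_i\Phi_{ij}(x)=-\mu m,\qquad m=\min\{y,b\}.
\]

Let $P$ be the positive definite solution of $A^TP+PA=\mathrm{Id}$, and let $K=1+2\mu|k|^2$. Define
\[
u_0=z^2+Kx'\cdot Px',\qquad u_1=(z^-)^2+Kx'\cdot Px' .
\]
Since $ym\ge m^2$, we have $-2zm\le-ym+|k|^2|x'|^2$. If $z<0<m$, then both $z^-$ and $m$ are at most $|k||x'|$. Therefore
\begin{equation}\label{eq-lyap}
\CA u_0\le C-\mu ym-|x'|^2\le C-c|x|,\qquad \CA u_1\le C .
\end{equation}
The diffusion is nondegenerate, so the first inequality shows that it has a unique invariant distribution $\pi$, with $\int|x|\,d\pi\le C$. It also gives $\BE_x|\breve X(s)|^2\le C(1+|x|^2+s)$.

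Fix a $1$-Lipschitz function $\varphi$ with $\varphi(0)=0$. For $\gamma\in(0,1]$ put
\[
f(x)=\int_0^\infty e^{-\gamma t}\,\BE_x\varphi(\breve X(t))\,dt,\qquad \phi=\gamma f-\varphi .
\]

\begin{lem}\label{lem-grad}
The function $f$ is Lipschitz and $C^2$, and $\CA f=\phi$. Uniformly in $\gamma$ and $\varphi$,
\[
|\nabla f(x)|\le C(1+|x|)^2,\qquad |D^2f(x)|\le C(1+|x|)^3,\qquad |\nabla\CD f(x)|\le C(1+|x|)^4\ \text{ a.e.}
\]
\end{lem}

\begin{proof}
We first bound
\[
T(x)=\BE_x\int_0^\infty\exp\Big\{-\mu\int_0^t1\{y(s)<b\}\,ds\Big\}dt,
\]
where $y(s)$ is the $y$-coordinate of $\breve X(s)$. Let $u=z+\delta u_1+K'$. On $\{y\ge b\}$, \eqref{eq-lyap} gives $\CA u\le-\mu b_0+C\delta\le-\mu b_0/2$ for a small constant $\delta$. On $\{y<b\}$,
\[
\CA u-\mu u\le\mu(2z^-+|k||x'|)+C\delta-\mu\delta u_1-\mu K' .
\]
For a large constant $K'$ this is also at most $-\mu b_0/2$, and $u\ge0$ everywhere. The function $u$ is $C^1$ and piecewise $C^2$, so It\^o's formula applies. It yields $T(x)\le2u(x)/(\mu b_0)\le C(1+|x|^2)$.

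Now run two solutions from $x$ and $\tilde x$ with the same Brownian motion, and denote their differences by the prefix $\delta$. Then $|\delta x'(t)|\le Ce^{-ct}|x-\tilde x|$ and
\[
\frac{d}{dt}\delta z=-\mu\chi\,(\delta z-k\cdot\delta x').
\]
Here $\chi(t)\in[0,1]$ is a difference quotient of $\min\{\cdot,b\}$, equal to $1$ when both $y$-coordinates are below $b$. So
\[
|\delta\breve X(t)|\le C|x-\tilde x|\Big[e^{-ct}+e^{-\mu\int_0^t\chi}+\int_0^te^{-cs}e^{-\mu\int_s^t\chi}ds\Big]\le C|x-\tilde x| .
\]
In particular, $\gamma f$ and $\phi$ are $C$-Lipschitz, and $\liminf_{\tilde x\to x}\chi(t)\ge1\{y(t)<b\}$. By the reverse Fatou lemma and the Markov property, the local Lipschitz constant of $f$ at $x$ is at most
\[
C\Big[1+T(x)+\int_0^\infty e^{-cs}\,\BE_xT(\breve X(s))\,ds\Big]\le C(1+|x|)^2 .
\]

We use two facts about elliptic equations with Lipschitz coefficients. First, in a ball the equation $(\gamma-\CA)\tilde f=\varphi$ with continuous boundary values has a classical solution, which is $C^{2,1/2}$ in the interior \cite[Theorem 6.13]{GT}. With boundary values $f$, It\^o's formula and the strong Markov property identify $\tilde f$ with $f$. So $\CA f=\phi$.

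Second, in the unit ball, the Hessian of a solution at the center is bounded by a constant times the supremum of the solution plus the H\"older norm of the right side \cite[Theorem 6.2]{GT}. The constant depends only on the ellipticity and the H\"older norms of the coefficients. Since $\int\phi\,d\pi=0$, we have $|\phi(x)|\le C(1+|x|)$. Apply the estimate to $f-f(x)$ on the ball of radius $(1+|x|)^{-1}$ around $x$. After rescaling to the unit ball the coefficients have bounded Lipschitz norms, and we obtain the bound on $D^2f$. The last bound follows from $\CD f=\phi-v\cdot\nabla f$.
\end{proof}

\subsection{Comparison of generators}

Let $\CD_\epsilon f(x)=\sum_i\Lambda_i[f(x+\epsilon e_i)+f(x-\epsilon e_i)-2f(x)]$. Class $i$ customers depart at rate $\Lambda_i+\sqrt r\sum_j\mu_{ij}\hat\Psi_{ij}$. Therefore
\[
\CA^rf(\hat X)=\CD_\epsilon f(\hat X)+\sum_{(ij)}\mu_{ij}\hat\Psi_{ij}\,\frac{f(\hat X-\epsilon e_i)-f(\hat X)}{\epsilon}.
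\]
By Lemma~\ref{lem-grad} and \eqref{eq-ssc}, the last sum differs from $v\cdot\nabla f(\hat X)$ by at most $C\epsilon(\Theta+|\hat\Psi|)(1+|\hat X|)^3$. We claim that
\begin{equation}\label{eq-lap}
|(\CD_\epsilon-\CD)f(x)|\le C\epsilon(1+|x|)^4 .
\end{equation}
We have no bound on the third derivatives of $f$, and use the symmetry of $\CD_\epsilon$ instead.

Let $H_s=e^{s\CD}$ be the Gaussian semigroup. Then $f=H_1f-\int_0^1H_s\CD f\,ds$. Suppose that $g$ is locally Lipschitz with $|\nabla g|\le C(1+|x|)^4$. Placing one derivative on $g$ and the others on the kernel, we get $|D^nH_sg|\le Cs^{-(n-1)/2}(1+|x|)^4$ for $n=2,4$ and $s\le1$. Taylor expansions of orders two and four then give
\[
|(\CD_\epsilon-\CD)H_sg(x)|\le C\min\{s^{-1/2},\ \epsilon^2s^{-3/2}\}(1+|x|)^4 .
\]
The minimum has integral at most $4\epsilon$. Taking $g=f$ and $g=\CD f$ proves \eqref{eq-lap}.

Since $\BE\CA^rf(\hat X)=0$, we conclude that $|\BE\phi(\hat X)|\le C\epsilon$. As $\gamma\to0$, the function $\gamma(f(x)-f(0))$ tends to zero pointwise and is bounded by $C|x|$. Together with $\int\phi\,d\pi=0$, this shows that $\BE\phi(\hat X)\to\int\varphi\,d\pi-\BE\varphi(\hat X)$. This proves \eqref{eq-rate}.

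For the last assertion, the laws $\pi$ are tight by \eqref{eq-lyap}. Solutions of \eqref{eq-sde} on finite intervals depend continuously on the initial state and on $(\Lambda/r,b)$. So every limit point of $\pi$ is invariant for the limiting equation, which has only one invariant distribution. \qed

\section{Proof of Theorem~\ref{th-critical}}\label{sec-p3}

For large $r$, Assumption~\ref{as-used} holds. We do not yet know which systems are stable. For each $r$, take a limit point, as $t\to\infty$, of the time-averaged laws of the process of Section~\ref{sec-p1}, allowing $Q_I$ to take the value $\infty$. In this section $\BP$ and $\BE$ refer to this limit.

For a stable system it is the invariant distribution. For an unstable one it is concentrated on $\{Q_I=\infty\}$, where $Z_J=0$. In both cases it satisfies the bounds of Theorem~\ref{th-main}(i), which were proved uniformly in time. It also satisfies $\BE\CA^r\varphi(Y)=0$ for bounded $\varphi$, because $\CA^r\varphi(Y)$ depends on $Q_I$ only through $1\{Q_I>0\}$. Since $V\ge0$, \eqref{eq-work} gives
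\begin{equation}\label{eq-idle}
\sum_j\alpha_j\BE Z_j\ge\Delta .
\end{equation}
For a stable system equality holds, because $\BE\CA^rV=0$.

\emph{Step 1: $\BP\{Q_I=0\}\to0$.} We need only consider stable systems. Let $S=\sum_iX_i-r=\sum_iQ_i-\sum_jZ_j$. For $n\ge1$, let $f$ be the convex function whose derivative is the identity truncated at $\pm(n+1)$. The drift of $S$ is $-\sum\mu_{ij}(\Psi_{ij}-\Psi^*_{ij})$, whose mean absolute value is at most $C\sqrt r$. By convexity, and keeping only the second-order terms due to arrivals,
\[
0=\BE\CA^rf(S)\ge-Cn\sqrt r+\tfrac12\sum_i\Lambda_i\;\BP\{|S|\le n\}.
\]
On $\{Q_I=0\}$ we have $|S|\le\sum_{i<I}Q_i+\sum_jZ_j$. By Theorem~\ref{th-main}(i) and the equality in \eqref{eq-idle}, this sum has mean at most $C(1+\Delta)$. Hence
\[
\BP\{Q_I=0\}\le Cn/\sqrt r+C(1+\Delta)/n .
\]
With $n^2=(1+\Delta)\sqrt r$, the right side tends to zero.

\emph{Step 2: averaging.} From any nonempty state of the token chain, an arrival at the parent of an occupied vertex of $\CV$ reduces the number of waiting tokens. Indeed, if that parent is adjacent to class $I$, its edge to class $I$ comes last. So the empty state can be reached from every state, and there is at most one invariant distribution.

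Let $\CA^\infty$ be the generator of the token chain. When $Q_I>0$, the vector $Y$ moves by the rules of the token chain, with the rates $\Lambda_i$ and $\sum_i\mu_{ij}\Psi_{ij}$. So, for finitely supported $\varphi$, Step 1 and Theorem~\ref{th-main}(i) give
\begin{equation}\label{eq-avg}
r^{-1}\CA^r\varphi(Y)-\CA^\infty\varphi(Y)\to0\quad\text{in }L^2 .
\end{equation}
The laws of $Y$ have uniform exponential tails, and by \eqref{eq-avg} every limit point satisfies the balance equations of $\CA^\infty$. Thus the invariant distribution exists, it has finite moments, and $Y$ converges to $Y^\infty$ in distribution. For $j\in\CS(I)$ with $j<J$, we have $Z_j\to0$ in every $L^p$, by Step 1 and the tail bound. Therefore
\begin{equation}\label{eq-w}
\sum_{j<J}\alpha_j\BE Z_j\to w .
\end{equation}
The empty state has positive probability, and from it a token can arrive and wait at any vertex of $\CV$. So $w>0$ exactly when $\CV$ contains a pool.

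\emph{Step 3: the threshold.} By \eqref{eq-idle}, a stable system has $\Delta\ge\sum_{j<J}\alpha_j\BE Z_j$, and an unstable one has $\Delta\le\sum_{j<J}\alpha_j\BE Z_j$. With \eqref{eq-w}, this proves (i) and the stability claim in (ii).

\emph{Step 4: the limit law.} Let $\delta=\Delta-w$, which is bounded away from zero. Fix $\theta>0$, and put
\[
\epsilon=\theta\delta/r,\qquad f=e^{-\epsilon(V-V^*)},\qquad \sigma=\sum_i\nu_i^2\lambda_i .
\]
For each $r$ the function $f$ is bounded. With $F$ from \eqref{eq-F}, we have $f\le\bar f:=e^{C\epsilon F}$. Since $\epsilon\sqrt r\to0$, Theorem~\ref{th-main}(i) shows that $\bar f\to1$ in every $L^p$. Expanding the identity $\BE\CA^rf=0$ to second order and dividing by $\epsilon\delta$, we obtain
\begin{equation}\label{eq-bar}
\frac1\delta\,\BE\Big[f\Big(\Delta-\sum_{j<J}\alpha_jZ_j\Big)\Big]-\frac{\alpha_J}{\delta}\,\BE[fZ_J]+\theta\sigma\,\BE f=o(1).
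\end{equation}

A transition changes $f$ by a factor $1+O(\epsilon)$. Hence $r^{-1}\CA^r(f\varphi(Y))=f\,r^{-1}\CA^r\varphi(Y)+O(\epsilon f)$, and \eqref{eq-avg} gives $\BE[f\CA^\infty\varphi(Y)]\to0$. The measures $\BE[f;\,Y\in\cdot\,]$ have uniform exponential tails, and each of their limit points is therefore a multiple of the law of $Y^\infty$. So $\BE[f\sum_{j<J}\alpha_jZ_j]=w\,\BE f+o(1)$, and the first term of \eqref{eq-bar} is $\BE f+o(1)$.

By \eqref{eq-idle} and \eqref{eq-w}, $\alpha_J\BE Z_J=\delta+o(1)$. If $Z_J>0$, then $Q_I=0$ and $|f-1|\le C\epsilon F\bar f$. Also $Z_J\le C(\sqrt r+F)$. Consequently
\[
\frac1\delta\,\BE[Z_J|f-1|]\le\frac{C\theta}{r}\,\BE[(\sqrt r+F)F\bar f;\ Q_I=0]\to0,
\]
by the Cauchy--Schwarz inequality and Step 1. Thus \eqref{eq-bar} says that $(1+\theta\sigma)\BE f\to1$. Finally $|f-e^{-\epsilon Q_I}|\le\bar f-1$, so the Laplace transform of $\delta Q_I/r$ converges to $1/(1+\theta\sigma)$. \qed

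\section{Proof of Theorem~\ref{th-degenerate}}\label{sec-p4}

Consider the stationary processes. By Theorem~\ref{th-main}, $\hat\Psi(0)$ is tight. Fix $T$ and $\delta>0$. The expected number of jumps into the set $\{|\hat Q|>\delta\}$ during $[0,T]$ is at most $CrTe^{-c\delta\sqrt r}$. So $\hat Q\to0$ uniformly on $[0,T]$, in probability. The same argument gives $\Psi/r\to\psi^*$. By the martingale central limit theorem (see \cite{PTW}), $M/\sqrt r$ converges to the Brownian motions $\sqrt{\lambda_i}\,\mathsf B_i$ and $\sqrt{\mu_{ij}\psi^*_{ij}}\,\mathsf B_{ij}$, independent of the initial state. Pass to a subsequence along which $\hat\Psi(0)$ converges in law, say to $\pi$.

We use the notation of Step 4 in the proof of Proposition~\ref{prop-path}. Put $\hat O_k(t)=(O_k(t)-\ell_{k+1}t)/\sqrt r$ for $k<m$, and $\hat O_m=0$. Then $\hat\Psi$ satisfies \eqref{eq-cascade} exactly, with $\hat O_{k-1}$, $\hat O_k$ and $M/\sqrt r$ in place of their limits. Moreover, $\hat O_0$ converges to $\sqrt{\lambda_i}\,\mathsf B_i$, and for the $k$th pool $j$ of class $i$,
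\[
G_k/\sqrt r=d_k^+/(\mu_k\sqrt r)-\sum_{i'\le i}\hat\Psi_{i'j}.
\]
We prove joint convergence to continuous limits, uniformly on $[0,T]$, edge by edge. For a parent edge, $\hat d_k=+\infty$ by \eqref{eq-parent} and $\hat O_k=0$, so the equation is linear. For any other edge, the inductive hypothesis says that $U/\sqrt r$ in \eqref{eq-over} converges, and there are three cases.
\begin{itemize}
\item If $\hat d_k=+\infty$, then until $G_k$ first vanishes, $\hat O_k=0$ and $\hat\Psi_k$ solves a linear equation. It stays stochastically bounded, so with probability tending to one $G_k$ does not vanish on $[0,T]$.
\item If $\hat d_k$ is finite, then \eqref{eq-over} is a Skorokhod problem with linear drift. Its solution depends continuously on the data, by the Lipschitz property of the reflection map and Gronwall's inequality.
\item If $\hat d_k=-\infty$, then the drift of $G_k/\sqrt r$ away from zero tends to $-\infty$. So $G_k/\sqrt r\to0$ uniformly on $[1,T+1]$, and by stationarity on $[0,T]$. The equation for $\hat\Psi_k$ then gives the convergence of $\hat O_k$.
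\end{itemize}
The limit is a stationary solution of \eqref{eq-cascade}, with marginal law $\pi$.

It remains to prove uniqueness. Take two solutions with the same Brownian motions, and denote their differences by the prefix $\delta$. We claim, by induction along the edges, that $\delta\breve\Psi_{ij}(t)$ tends to zero and $\delta\breve O^{\rm out}_{ij}(t)$ tends to a finite limit, both exponentially fast. The second claim follows from the first and \eqref{eq-cascade}. The first is immediate if $\hat d_{ij}=\pm\infty$.

In the reflected case, the gap $\breve G=\hat d_{ij}^{\,+}/\mu_{ij}-\sum_{i'\le i}\breve\Psi_{i'j}$ solves an equation of the form \eqref{eq-over}, in which $\delta U$ converges exponentially fast. The solution of $dy=d(\delta U)-\mu_{ij}y\,dt$, $y(0)=0$, therefore decays exponentially. While $\delta\breve G>0$ the first solution is not being reflected, so $e^{\mu_{ij}t}(\delta\breve G-y)$ does not increase. Hence
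\[
\delta\breve G(t)\le|y(t)|+\sup_{s\le t}e^{-\mu_{ij}(t-s)}|y(s)|+e^{-\mu_{ij}t}|\delta\breve G(0)| .
\]
The same bound holds for $-\delta\breve G$, and the claim follows.

So every invariant distribution is the limit, as $t\to\infty$, of the law of the solution started from zero. It is therefore unique, and $\pi$ does not depend on the subsequence. \qed

\section{Discussion}\label{sec-disc}

The argument of \cite{SY2012,St} descends through the scales $r$, $r^{1/2+\epsilon}$ and $r^{1/2}$, using fluid limits and a diffusion approximation on long intervals. Here one estimate, Proposition~\ref{prop-path}, serves all scales through the parameter $h$. A constant $h$ controls the queues, and $h=\sqrt r/x$ gives the Gaussian tail. Subcritical load is not needed for the classes $i<I$, since each of them can draw on a positive fraction of servers that work for a class of lower priority. Non-preemption enters through \eqref{eq-L}, which says that these servers are released quickly enough.

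Some questions remain. Theorem~\ref{th-critical} locates the threshold up to $o(1)$, and does not decide stability when $\Delta\to w$. The tail bound for $Q_I$ is proved for $\Delta\ge C_0$; between $w$ and $C_0$ we have only convergence in distribution. Theorem~\ref{th-degenerate} comes without a rate. Finally, the proof of Proposition~\ref{prop-path} depends on the priority order, so it does not address the general scheme proposed in \cite{St} for other policies.

\end{document}
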